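\documentclass[11pt]{article}

\title{A simple proof of the basic properties of the alternative ECH capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\op}{\operatorname}
\newcommand{\M}{\mc{M}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\zbar}{\overline{z}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
Hutchings defined capacities $c_k$ of symplectic four-manifolds using punctured holomorphic curves through $k$ points, and showed that they share the basic properties of ECH capacities. His proof rests on a genus bound for a sequence of curves under neck stretching. We give a simpler proof which needs no such bound. An application of Stokes's theorem shows that any simple proper curve of finite energy in a completed nondegenerate Liouville domain has finite topology. Consequently $c_k$ agrees on Liouville domains with a capacity $\widehat{c}_k$ whose monotonicity is immediate, as Hutchings conjectured. We also compute $c_k$ of a ball, and the asymptotics of $c_k$, without using the ECH index or formulas for toric domains.
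\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A {\em symplectic capacity\/} assigns numbers in $[0,\infty]$ to symplectic manifolds, subject to two rules:
\begin{description}
\item{(Monotonicity)} If one manifold symplectically embeds into another of the same dimension, then its capacity is at most that of the other.
\item{(Conformality)} Multiplying the symplectic form by $r>0$ multiplies the capacity by $r$.
\end{description}
For capacities built from holomorphic curves, most of the work usually lies in the first rule.

In four dimensions, an important example is the sequence of ECH capacities \cite{qech}, whose monotonicity is proved with Seiberg-Witten theory. Following an idea of McDuff-Siegel \cite{ms}, Hutchings \cite{alt} introduced a substitute for them, now called the alternative ECH capacities. The $k^{th}$ of these, $c_k$, is the least energy at which punctured holomorphic curves through $k$ points exist for every choice of the points and of the almost complex structure. The main theorem of \cite{alt} is a list of ten properties of $c_k$, recalled in Theorem~\ref{thm:properties} below.

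The heart of that theorem is monotonicity. In \cite{alt} one stretches the neck along the boundary of the smaller domain and takes a limit of curves, using Taubes's compactness theorem for currents. The limit might have infinite genus. To exclude this, one follows the energy through the neck to control the relative homology classes of the curves. One then bounds their genus by the relative adjunction formula and the writhe bound \cite{ir}, the latter of which depends on Siefring's asymptotic analysis \cite{siefring}. Finally one takes a second limit, this time as maps from surfaces of fixed topology. The construction in \cite{altspec} uses the same argument, and the recent lecture notes \cite[Lem.\ 3.8]{notes} also control the genus by adjunction.

In this note we drop all of the steps after the first limit. We show that the limit curve has finite topology {\em because it has finite energy}, regardless of where it came from. Near infinity the curve is a branched cover of a union of cylinders over Reeb orbits. The product of the differences between one sheet and the others is a bounded function on the curve which is nearly holomorphic and vanishes at the branch points. One integration by parts shows that there can be only finitely many such points.

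It follows that on Liouville domains $c_k$ equals the capacity $\widehat{c}_k$ of \cite{alt}, which is defined using arbitrary proper curves, and which is monotone because curves can be restricted to open sets. This equality was conjectured in \cite{alt}, and we have not found a proof of it in the literature. We simplify two other parts of the theorem as well. The lower bound for the ball, obtained in \cite{alt} from the ECH index, becomes a count of polynomials. The asymptotic formula, which there relies on the computation for convex toric domains, is deduced from the ball alone. The ECH index inequality is then needed only for the one property whose statement mentions the ECH index. Like \cite{alt}, we take as known Taubes's compactness theorem and Gromov's existence theorem for curves in $\C P^2$. We use no result of \cite{alt}.

Several of the ideas are borrowed. The neck stretching comes from \cite{alt}, the way a curve is shown to approach Reeb orbits from \cite[\S9.4]{pfh2}, the coordinates near an orbit from Hutchings-Taubes \cite{obg2}, and the use of dyadic cubes from \cite{ruelle}. The product of differences is the classical ``different'' of a plane curve; differences of sheets were used to study the local regularity of holomorphic currents by Taubes \cite{swgr} and Rivi\`ere-Tian \cite{rt}. Our count of zeroes is a length-area argument, in the spirit of Heins's work on bounded holomorphic functions on parabolic ends \cite{heins}.


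\section{Definition of the capacities $c_k$ and $\widehat{c}_k$}
\label{sec:definition}

The definitions in this section are those of \cite{alt}.

Let $\lambda$ be a contact form on a closed three-manifold $Y$, with Reeb vector field $R$. An {\em orbit set\/} $\alpha=\{(\alpha_i,m_i)\}$ is a finite collection of distinct simple Reeb orbits with positive integer multiplicities. Its {\em action\/} is $\mc{A}(\alpha)=\sum_im_i\int_{\alpha_i}\lambda$. If $\lambda$ is nondegenerate, then only finitely many orbit sets have action below any given bound.

A {\em Liouville domain\/} is a compact symplectic four-manifold $(X,\omega)$ with a primitive of $\omega$ whose restriction $\lambda$ to $Y=\partial X$ is a contact form inducing the boundary orientation. It is {\em nondegenerate\/} if $\lambda$ is. For $\delta>0$, the time $-\delta$ Liouville flow is an embedding
\[
\Phi_\delta:X\longrightarrow\op{int}(X),\qquad \Phi_\delta^*\omega=e^{-\delta}\omega.
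\]
The completion $\overline{X}=X\cup_Y([0,\infty)\times Y)$ has a symplectic form $\overline{\omega}$, equal to $\omega$ on $X$ and to $d(e^s\lambda)$ on the end. For $r>0$ we write $X_r$ for the open set $X\cup_Y([0,r)\times Y)$. Let $\mc{J}(\overline{X})$ be the set of $\overline{\omega}$-compatible almost complex structures which, on the end, are independent of $s$, preserve $\op{Ker}(\lambda)$, and send $\partial_s$ to $R$.

A compact symplectic four-manifold is {\em admissible\/} if each of its components is a nondegenerate Liouville domain or is closed. We define $\overline{X}$ and $\mc{J}(\overline{X})$ componentwise, leaving closed components unchanged and allowing any compatible $J$ on them.

A {\em proper curve\/} in an almost complex manifold $W$ without boundary is a proper holomorphic map $u:\Sigma\to W$ which is nonconstant on each component. The Riemann surface $\Sigma$ has no boundary, but it may be empty, disconnected, or of infinite topological type. We call $u$ {\em simple\/} if it is an embedding outside a closed discrete subset of $\Sigma$. By the local structure of holomorphic maps \cite{mw}, every proper curve factors through a simple one with the same image, and passing to the latter does not increase area.

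For $X$ admissible and $J\in\mc{J}(\overline{X})$, let $\M^J(\overline{X})$ consist of the proper curves whose domain is a punctured compact Riemann surface and which are asymptotic to a Reeb orbit at each puncture. The {\em energy\/} $\mc{E}(u)$ is the total action of these orbits plus the symplectic area of the part of $u$ in the closed components of $X$.

\begin{definition}
\label{def:main}
Let $k\ge 0$ be an integer.
\begin{description}
\item{(a)} For admissible $(X,\omega)$, set
\[
c_k(X,\omega)=\sup_{J,\,x_1,\ldots,x_k}\;\inf_u\;\mc{E}(u).
\]
Here $J\in\mc{J}(\overline{X})$, the $x_i$ are distinct points of $X$, and $u$ ranges over the curves in $\M^J(\overline{X})$ passing through all of the $x_i$.
\item{(b)} For compact $(X,\omega)$, possibly with boundary, set
\[
\widehat{c}_k(X,\omega)=\sup_{J,\,x_1,\ldots,x_k}\;\inf_u\;\int_\Sigma u^*\omega.
\]
Here $J$ is $\omega$-compatible on $X$, the $x_i$ are distinct points of $\op{int}(X)$, and $u$ ranges over the proper curves in $\op{int}(X)$ passing through all of the $x_i$.
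\end{description}
\end{definition}

The numbers $\widehat{c}_k$ are clearly conformal. As observed in \cite{alt}, they are also monotone. Indeed, if $X\subset X'$, then any compatible $J$ on $X$ extends to $X'$, since the compatible structures are the sections of a bundle with contractible fibers. A proper curve in $\op{int}(X')$ then restricts to a proper curve in $\op{int}(X)$ of no greater area.

To compare the two definitions we need the energy of an arbitrary proper curve. Let $X$ be a Liouville domain, let $J\in\mc{J}(\overline{X})$, and let $u$ be a proper curve in $\overline{X}$. Define
\[
A_u(r)=e^{-r}\int_{u^{-1}(X_r)}\overline{\omega}.
\]
If $r<r'$ are regular values of $s\circ u$, then Stokes's theorem gives
\begin{equation}
\label{eqn:stokes}
A_u(r)=\int_{u^{-1}(\{r\}\times Y)}\lambda,\qquad
A_u(r')-A_u(r)=\int_{u^{-1}([r,r')\times Y)}d\lambda\ge 0.
\end{equation}
The second formula extends to all $0<r<r'$ by continuity from the left. Thus we can define
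\[
\mc{E}(u)=\lim_{r\to\infty}A_u(r)=\sup_rA_u(r)\in[0,\infty],
\]
and this agrees with the previous definition on $\M^J(\overline{X})$. For a proper curve in $X_n$, the function $A_u$ is defined on $(0,n)$ and satisfies the same formulas.

\begin{lemma}[finiteness, proved in \S\ref{sec:finiteness}]
\label{lem:finiteness}
Let $X$ be a nondegenerate Liouville domain and let $J\in\mc{J}(\overline{X})$. Then every simple proper curve $u$ in $\overline{X}$ with $\mc{E}(u)<\infty$ belongs to $\M^J(\overline{X})$.
\end{lemma}

\begin{lemma}[comparison, proved in \S\ref{sec:comparison}]
\label{lem:comparison}
If $(X,\omega)$ is admissible, then $c_k(X,\omega)=\widehat{c}_k(X,\omega)$.
\end{lemma}

In particular, $c_k$ is monotone on admissible manifolds. The following definition is therefore consistent with Definition~\ref{def:main}(a).

\begin{definition}
\label{def:sup}
For an arbitrary nonempty symplectic four-manifold, $c_k$ is the supremum of $c_k$ over the admissible manifolds that symplectically embed into it.
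\end{definition}

The only compactness theorem for curves that we use is the following. It involves no hypothesis on the genus.

\begin{theorem}[{Taubes \cite[Prop.\ 3.3]{taubes}; see also \cite{dw}}]
\label{thm:taubes}
Let $W$ be a symplectic four-manifold without boundary, exhausted by open sets $W_1\subset W_2\subset\cdots$. Let $J_n\to J$ be compatible almost complex structures converging in $C^\infty_{\op{loc}}$. Let $u_n$ be a simple proper $J_n$-holomorphic curve in $W_n$, and suppose that the areas of the $u_n$ in each compact set are bounded. Then a subsequence converges, as currents and locally as point sets, to a simple proper $J$-holomorphic curve $u$ in $W$ with positive integer multiplicities on its components.
\end{theorem}

We will forget the multiplicities. Thus $u$ passes through any limit of points of the $u_n$, and its area in any open set is at most the lower limit of the areas of the $u_n$ in that set.


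\section{Proof of the finiteness lemma}
\label{sec:finiteness}

We start with a fact about functions on a Riemann surface. Recall that the $L^2$ norm of a $1$-form on a surface depends only on the conformal structure.

\begin{lemma}
\label{lem:zeroes}
Let $S$ be a Riemann surface with compact boundary, and let $\tau:S\to[0,\infty)$ be a smooth proper function vanishing on $\partial S$. Let $h:S\to\C$ be a continuous $W^{1,2}_{\op{loc}}$ function with $|h|\le 1$, which is smooth and nonzero outside a closed discrete subset of $\op{int}(S)$. Suppose that
\begin{equation}
\label{eqn:growth}
\int_{\{\tau\le T\}}\left(|d\tau|^2+|h^{-1}\dbar h|^2\right)=O(T)\qquad\mbox{as $T\to\infty$.}
\end{equation}
Then there are only finitely many points at which $h=O(|\zeta|)$, where $\zeta$ is a local coordinate centered at the point.
\end{lemma}

\begin{proof}
Where $h\neq 0$, consider the closed $1$-form $\phi=d\arg h$ and the form $\eta=\phi-*d\log|h|$. The norm of $\eta$ is a constant multiple of $|h^{-1}\dbar h|$. For $T$ large, set
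\[
v=\max(T+\log|h|,0),\qquad \chi=\max(1-\tau/T,0).
\]
Since $v\le T$, we have $v|d\chi|\le|d\tau|$. On the set $\{v>0\}$ we have $\eta=\phi-*dv$, so that
\[
2\,dv\wedge\phi=|dv|^2+|\phi|^2-|\eta|^2.
\]
The $W^{1,2}$ function $\chi^2v$ has compact support in $\{h\neq 0\}$, where $\phi$ is closed and locally $L^2$. By Stokes's theorem,
\begin{align*}
2\int_{\partial S}v\phi
&=\int_{\{v>0\}}\left(2\chi^2\,dv\wedge\phi+4\chi v\,d\chi\wedge\phi\right)\\
&\ge\int_{\{v>0\}}\left(\chi^2|dv|^2-\chi^2|\eta|^2-4v^2|d\chi|^2\right),
\end{align*}
where we used $|4\chi v\,d\chi\wedge\phi|\le\chi^2|\phi|^2+4v^2|d\chi|^2$. The boundary term is $O(T)$. Hence by \eqref{eqn:growth} there is a constant $K$ such that for all large $T$,
\begin{equation}
\label{eqn:upper}
\int_S\chi^2|dv|^2\le KT.
\end{equation}

Now take $N$ points as in the statement. Choose disjoint coordinate disks $\{|\zeta|\le 1\}$ around them, and $M\ge 1$, such that $|h|\le M|\zeta|$ on the disks and $|h|\ge 1/M$ on their boundaries. Then $v=0$ where $|\zeta|=e^{-T}/M$, and $v\ge T-\log M$ where $|\zeta|=1$. The annulus between these circles is conformally a cylinder of circumference $2\pi$ and length $T+\log M$. By the Cauchy-Schwarz inequality, the integral of $|dv|^2$ over it is at least $2\pi(T-\log M)^2/(T+\log M)$. As $T\to\infty$ we have $\chi\to 1$ uniformly on the disks, so \eqref{eqn:upper} gives $2\pi N\le K$.
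\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finiteness}.]
Write $L=\mc{E}(u)$, and let $\Gamma\subset Y$ be the union of the finitely many simple Reeb orbits of action at most $L$.

{\em Step 1. The curve approaches $\R\times\Gamma$.\/}
Suppose that $(s_n,y_n)$ are points on $u$ with $s_n\to\infty$ and $y_n\to y$. We claim that $y\in\Gamma$. Translate the part of $u$ in $(0,\infty)\times Y$ by $-s_n$. The translates have $d(e^s\lambda)$-area at most $e^rL$ in $\{s<r\}$. By Theorem~\ref{thm:taubes}, a subsequence converges to a proper curve $u'$ in $\R\times Y$ through $(0,y)$, whose area in $\{s<0\}$ is at most $L$. Since $A_u$ has a finite limit, \eqref{eqn:stokes} shows that the nonnegative form $(u')^*d\lambda$ vanishes. So $u'$ is tangent to the span of $\partial_s$ and $R$.

A component of $u'$ therefore maps into the leaf $\R\times\gamma$, where $\gamma$ is the Reeb trajectory through $y$. Its image in the leaf is open by holomorphicity and closed by properness, so it is the whole leaf. The area of $(-\infty,0)\times\gamma$ is $\int_\gamma\lambda$. Thus $\gamma$ is a closed orbit of action at most $L$, as claimed.

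{\em Step 2. Near each orbit the curve is a branched cover.\/}
Fix a simple orbit $\gamma\subset\Gamma$ of action $\ell$. We use the coordinates of \cite[\S2.1]{obg2}, which come from a family of small holomorphic disks transverse to $\R\times\gamma$. They identify an $\R$-invariant neighborhood of $\R\times\gamma$ with $(\C/i\ell\Z)\times D$, where $D\subset\C$ is a closed disk about $0$. In these coordinates $(z,w)$, we have $\R\times\gamma=\{w=0\}$, translation of $s$ is translation of $\op{Re}z$, and the $(1,0)$-forms are spanned by
\begin{equation}
\label{eqn:forms}
dz-a\,d\zbar,\qquad dw+b\,d\zbar,
\end{equation}
where $a$ and $b$ are smooth functions of $(\op{Im}z,w)$ vanishing at $w=0$. Shrink $D$ so that it has diameter at most $1$, so that $|a|\le 1/2$, and so that the neighborhoods of the different orbits in $\Gamma$ are disjoint.

By Step 1, if $r_0$ is large then $u$ misses $\{\op{Re}z>r_0\}\times\partial D$. Hence $z$ is a proper map from the surface $S_0=u^{-1}(\{\op{Re}z>r_0\}\times D)$ to $\{\op{Re}z>r_0\}$. It is nonconstant on each component of $S_0$, since otherwise that component would be closed and $w$ would be a nonconstant holomorphic function on it. By \eqref{eqn:forms}, on $S_0$ we have
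\begin{equation}
\label{eqn:beltrami}
\dbar z=a\,\overline{\partial z},\qquad |a|\le 1/2.
\end{equation}

Near a point $p\in S_0$, equation \eqref{eqn:beltrami} implies that $f=(z-z(p))-a\,\overline{(z-z(p))}$ satisfies $|\dbar f|=O(|f|)$. By the Carleman similarity principle \cite[\S2.3]{mcs}, either $f$ vanishes near $p$, or $f=c\zeta^q+O(|\zeta|^{q+1})$ with $c\neq 0$ and $q\ge 1$, in a holomorphic coordinate $\zeta$ centered at $p$. The set of points of the first kind is thus open and closed, so it is empty by the previous paragraph. Taking a $q^{th}$ root, we obtain a $C^1$ coordinate $\widetilde{\zeta}$ in which
\begin{equation}
\label{eqn:model}
z-z(p)=\Lambda\big(\widetilde{\zeta}^{\,q}\big),
\end{equation}
with $\Lambda$ an orientation-preserving real linear isomorphism. So $z$ is a branched cover of some finite degree $m$. Its branch points are the points with $q\ge 2$, and elsewhere it is a local diffeomorphism.

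{\em Step 3. There are finitely many branch points near infinity.\/}
Let $B$ be the image under $z$ of the branch points and of the points where $u$ fails to be an embedding. Since $u$ is simple and $z$ is proper, $B$ is closed and discrete. Choose $r_1>r_0$ so that $B$ misses $\{\op{Re}z=r_1\}$. Let $\tau=\op{Re}z-r_1$ and $S=\{\tau\ge 0\}\subset S_0$.

Away from $B$, the curve is locally the union of $m$ disjoint graphs $w=w_i(z)$. The wedge product of the forms \eqref{eqn:forms} vanishes on each graph, which means that
\begin{equation}
\label{eqn:graph}
\partial_{\zbar}w_i+a_i\,\partial_zw_i+b_i=0,
\end{equation}
where $a_i=a(z,w_i)$ and $b_i=b(z,w_i)$. Define $h:S\to\C$ on the $i^{th}$ sheet by
\[
h=\prod_{j\neq i}(w_i-w_j).
\]
By \eqref{eqn:model}, $h$ extends continuously over $B$, and $|h|\le 1$. It is smooth and nonzero off $z^{-1}(B)$. Near a branch point, the point $\widetilde{\zeta}$ lies in the same fiber as $e^{2\pi i/q}\widetilde{\zeta}$, so one factor of $h$ is $O(|\zeta|)$. It now suffices to check the remaining hypotheses of Lemma~\ref{lem:zeroes}.

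Below, $K$ denotes various constants. Let $\rho=1+\sum_j|\nabla w_j|^2$, a function of $z$. Subtracting two of the equations \eqref{eqn:graph} gives
\[
(\partial_{\zbar}+a_i\partial_z)(w_i-w_j)=(a_j-a_i)\,\partial_zw_j+(b_j-b_i).
\]
The right side is at most $K\sqrt{\rho}\,|w_i-w_j|$, because $a$ and $b$ are Lipschitz. On the $i^{th}$ sheet we have
\[
dh=\partial_zh\,(dz-a_i\,d\zbar)+(\partial_{\zbar}h+a_i\partial_zh)\,d\zbar,
\]
and the first term has type $(1,0)$. So by the product rule,
\begin{equation}
\label{eqn:pointwise}
|h^{-1}\dbar h|^2\le K\rho\,|dz|^2,\qquad |dh|^2\le K\rho\,|dz|^2.
\end{equation}

It remains to integrate $\rho|dz|^2$. The form $e^{-s}\overline{\omega}$ and $J$ define an $\R$-invariant metric on the end of $\overline{X}$. In this metric $u$ is conformal, and its area in any $[r,r+1)\times Y$ is at most $e\cdot L$. The forms $dz$ and $dw$ are bounded, and so is $s-\op{Re}z$. Hence the integral of $|dz|^2+|dw|^2$ over $\{\tau\le T\}\subset S$ is $O(T)$. By \eqref{eqn:beltrami}, the map $z$ has dilatation at most $3$, so it changes Dirichlet integrals by at most a factor of $3$, and $|dz|^2$ is bounded by a constant times its Jacobian. Therefore
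\[
\int_{\{\tau\le T\}}\rho\,|dz|^2
\le Km\int_{\{r_1\le\op{Re}z\le r_1+T\}}\rho
\le Km\int_{\{\tau\le T\}}\left(|dz|^2+3|dw|^2\right)=O(T),
\]
where the middle integral is over the cylinder. Together with \eqref{eqn:pointwise}, this proves \eqref{eqn:growth}. It also shows that $h\in W^{1,2}_{\op{loc}}$, since isolated points are removable for $W^{1,2}$ functions. By Lemma~\ref{lem:zeroes}, $S$ contains only finitely many branch points.

{\em Step 4. Conclusion.\/}
Increase $r_1$ so that $S$ contains no branch points. Each of the finitely many components of $S$ is then quasiconformally diffeomorphic to a half-infinite cylinder, and so is biholomorphic to a punctured disk. It is the graph, over a finite cover of $\{\op{Re}z\ge r_1\}$, of a solution of \eqref{eqn:graph} which tends to $0$ by Step 1. By elliptic regularity \cite[\S2.1]{obg2} its derivatives tend to $0$ too, so this end is asymptotic to a cover of $\gamma$. Finally, by Step 1 and properness, the surfaces $S$ for the various $\gamma\subset\Gamma$ cover all but a compact part of the domain of $u$.
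\end{proof}


\section{Proof of the comparison lemma}
\label{sec:comparison}

The next lemma makes no nondegeneracy assumption, which will be useful for the ball.

\begin{lemma}
\label{lem:stretch}
Let $X$ be a Liouville domain with $\widehat{c}_k(X)<\infty$, let $J\in\mc{J}(\overline{X})$, and let $x_1,\ldots,x_k\in X$ be distinct. Then some simple proper curve $u$ in $\overline{X}$ through these points has $\mc{E}(u)\le\widehat{c}_k(X)$.
\end{lemma}

\begin{proof}
For each positive integer $n$, choose a smooth function $f_n:[0,n]\to[0,1/n)$ with $f_n'>0$ and with $f_n(s)=s$ near $0$. Embed the closure of $X_n$ into $X_{1/n}$ by the identity on $X$ and by $(s,y)\mapsto(f_n(s),y)$ on the end. Follow this with the time $-1/n$ Liouville flow, to obtain an embedding $\psi_n$ into $\op{int}(X)$. The form $\psi_n^*\omega$ equals $e^{-1/n}\omega$ on $X$ and $d(e^{f_n(s)-1/n}\lambda)$ on the end, so it is compatible with $J$.

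Extend $(\psi_n)_*J$ to a compatible almost complex structure on $X$. By the definition of $\widehat{c}_k$, there is a simple proper curve in $\op{int}(X)$ through the points $\psi_n(x_i)$ with area at most $\widehat{c}_k(X)+1/n$. Pull it back to a $J$-holomorphic curve $u_n$ in $X_n$. For regular values $r\in(0,n)$, Stokes's theorem and \eqref{eqn:stokes} give
\[
e^{f_n(r)-1/n}A_{u_n}(r)=\int_{u_n^{-1}(X_r)}\psi_n^*\omega\le\widehat{c}_k(X)+1/n.
\]
Thus $A_{u_n}\le e^{1/n}(\widehat{c}_k(X)+1/n)$ on $(0,n)$. Theorem~\ref{thm:taubes} gives a limit $u$ through the $x_i$ with $A_u(r)\le\widehat{c}_k(X)$ for all $r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comparison}.]
In both parts of Definition~\ref{def:main}, the infimum is a sum over the components of $X$. Hence both $c_k$ and $\widehat{c}_k$ satisfy
\begin{equation}
\label{eqn:union}
c_k\Big(\coprod_{i=1}^mX^i\Big)=\max_{k_1+\cdots+k_m=k}\;\sum_{i=1}^mc_{k_i}(X^i),
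\end{equation}
and we may assume that $X$ is connected. If $X$ is closed, then proper curves have compact domains, and the two definitions coincide.

Let $X$ be a nondegenerate Liouville domain. Lemmas~\ref{lem:stretch} and~\ref{lem:finiteness} show that $c_k(X)\le\widehat{c}_k(X)$. For the converse, suppose $c_k(X)<\infty$, and fix a compatible $J$ on $X$, distinct points $x_i\in\op{int}(X)$, and $\delta>0$. Extend $(\Phi_\delta)_*J$ to an element of $\mc{J}(\overline{X})$. For this structure there is a curve through the points $\Phi_\delta(x_i)$ with energy at most $c_k(X)+\delta$. Its area in $X$ is bounded by its energy. Its pullback by $\Phi_\delta$ is thus a proper curve in $\op{int}(X)$ through the $x_i$, with area at most $e^\delta(c_k(X)+\delta)$. Now let $\delta\to 0$.
\end{proof}


\section{Properties of the capacities $c_k$}
\label{sec:properties}

We can now prove the main theorem of \cite{alt}. Write $B^4(a)=\{z\in\C^2\mid\pi|z|^2\le a\}$. A {\em star-shaped domain\/} is a compact domain in $\R^4$ whose boundary is smooth and outwardly transverse to the radial vector field. For an orbit set $\alpha=\{(\alpha_i,m_i)\}$ in the boundary of a nondegenerate star-shaped domain, $I(\alpha)$ denotes the ECH index; see \cite{ir,ruelle}.

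\begin{theorem}
\label{thm:properties}
For symplectic four-manifolds, the following hold.
\begin{description}
\item{(Conformality)} $c_k(X,r\omega)=rc_k(X,\omega)$ for all $r>0$.
\item{(Increasing)} $0=c_0(X)<c_1(X)\le c_2(X)\le\cdots\le\infty$.
\item{(Disjoint Union)} Equation \eqref{eqn:union} holds for arbitrary $X^1,\ldots,X^m$.
\item{(Sublinearity)} $c_{k+l}(X)\le c_k(X)+c_l(X)$.
\item{(Monotonicity)} $c_k(X)\le c_k(X')$ whenever $X$ symplectically embeds into $X'$.
\item{($C^0$-Continuity)} On star-shaped domains, $c_k$ is continuous for the Hausdorff distance between their boundaries (see Remark~\ref{rem:hausdorff}).
\item{(Spectrality)} If $X$ is a Liouville domain and $c_k(X)$ is finite, then $c_k(X)=\mc{A}(\alpha)$ for some orbit set $\alpha$ in $\partial X$ which is nullhomologous in $X$.
\item{(ECH Index)} If $X$ is a nondegenerate star-shaped domain, then $c_k(X)$ is finite and equals $\mc{A}(\alpha)$ for some orbit set $\alpha$ with $I(\alpha)\ge 2k$.
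\item{(Ball)} $c_k(B^4(a))=da$, where the integer $d\ge 0$ is determined by $d^2+d\le 2k\le d^2+3d$.
\item{(Asymptotics)} For each compact domain $X\subset\R^4$ with smooth boundary,
\[
c_k(X)=2\sqrt{k\op{vol}(X)}+O(k^{1/4}).
\]
\end{description}
In addition, $c_k(X)=\widehat{c}_k(X)$ for every Liouville domain $X$.
\end{theorem}

\begin{proof}
{\em The formal properties.\/}
On admissible manifolds, Conformality and Monotonicity follow from Lemma~\ref{lem:comparison}, and Disjoint Union is \eqref{eqn:union}. The empty curve gives $c_0=0$, forgetting a point gives $c_k\le c_{k+1}$, and taking the union of two curves gives Sublinearity. All of these statements pass to the supremum in Definition~\ref{def:sup}. (For Disjoint Union, note that an admissible submanifold of $\coprod X^i$ is a union of admissible submanifolds of the $X^i$, each of which we can take to be nonempty by adding a small irrational ellipsoid.) The inequality $c_1>0$ will follow from Darboux's theorem and the Ball property.

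Let $X$ be a star-shaped domain and let $r>1$. If $\partial X'$ is sufficiently close to $\partial X$, then $r^{-1}X\subset X'\subset rX$, so $r^{-2}c_k(X)\le c_k(X')\le r^2c_k(X)$. This proves $C^0$-Continuity.

Next let $X$ be any Liouville domain. Choose functions $g_n\to 0$ in $C^\infty(Y)$ with $e^{g_n}\lambda$ nondegenerate. Their graphs bound nondegenerate Liouville domains $X^{(n)}\subset\overline{X}$, which lie between copies of $(X,e^{-\delta_n}\omega)$ and $(X,e^{\delta_n}\omega)$ with $\delta_n\to 0$. By Monotonicity and Conformality, $c_k(X^{(n)})\to c_k(X)$, and likewise for $\widehat{c}_k$. So $c_k(X)=\widehat{c}_k(X)$ by Lemma~\ref{lem:comparison}.

{\em Spectrality.\/}
If $X$ is nondegenerate, then the energies in Definition~\ref{def:main}(a) take only finitely many values below any bound. Hence if $c_k(X)<\infty$, the supremum and infimum are attained by some curve, and its ends form the required orbit set. In general, apply this to the domains $X^{(n)}$ above. The resulting orbit sets have bounded action, and the periods of Reeb orbits have a uniform positive lower bound. By the Arzel\`a-Ascoli theorem, a subsequence converges to an orbit set for $\lambda$, which is nullhomologous in $X$ and has action $c_k(X)$.

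{\em Ball.\/}
For the upper bound, let $a'>a$ and give $\C P^2$ the Fubini-Study form for which lines have area $a'$. Gromov \cite[\S0.2.B]{gromov} showed that for generic $J$, a generic set of $(d^2+3d)/2$ points lies on a $J$-holomorphic curve of degree $d$. By Theorem~\ref{thm:taubes}, for every $J$ and every such set of points, there is a curve through the points with area at most $da'$. Since $B^4(a)$ embeds into this $\C P^2$, we get $c_k(B^4(a))\le da'$, and we let $a'\to a$.

For the lower bound, rescale so that $a=4\pi$. The completion of $X=B^4(a)$ is $\C^2$, with $e^s=|z|^2/4$, and for this value of $a$ the standard complex structure belongs to $\mc{J}(\overline{X})$. The polynomials on $\C^2$ of degree less than $d$ form a space of dimension $(d^2+d)/2\le k$. So we can choose $x_1,\ldots,x_k\in X$ such that no nonzero polynomial in this space vanishes at all of them. Lemma~\ref{lem:stretch} gives an analytic curve in $\C^2$ through these points whose area in the ball of radius $t$ is at most $\mu\pi t^2$ for all $t>2$, where $\mu=c_k(X)/a$. By a classical theorem of Stoll \cite{stoll}, \cite[\S17]{chirka}, an analytic curve with such an area bound is algebraic of degree at most $\mu$. Hence $\mu\ge d$.

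{\em ECH Index.\/}
The number $c_k(X)$ is finite because $X$ lies in a ball. Choose $J$ and $\mathbf{x}=(x_1,\ldots,x_k)$ attaining the supremum in Definition~\ref{def:main}(a). We use two standard facts about a simple curve $u\in\M^J(\overline{X})$ with Fredholm index $\op{ind}(u)$ and asymptotic orbit set $\alpha$. First, $\op{ind}(u)\le I(\alpha)$, by the index inequality \cite[Thm.\ 4.15]{ir}. Second, after a generic perturbation of $J$ inside $\op{int}(X)$, the simple curves all of whose components meet $\op{int}(X)$ form manifolds of dimension $\op{ind}(u)$; see \cite{dragnev,wendl}. By Sard's theorem, such a curve can pass through $k$ generic points only if $\op{ind}(u)\ge 2k$.

Choose generic pairs $(J_n,\mathbf{x}_n)\to(J,\mathbf{x})$ of this kind, with the points $\mathbf{x}_n$ in $\op{int}(X)$. Let $u_n$ be a curve of least energy for $(J_n,\mathbf{x}_n)$. By minimality, $u_n$ is simple and each of its components passes through one of the points. Since $\mc{E}(u_n)\le c_k(X)$, we can pass to a subsequence for which all of the $u_n$ have the same orbit set $\alpha$. Then $I(\alpha)\ge 2k$ and $\mc{A}(\alpha)\le c_k(X)$. Theorem~\ref{thm:taubes} and Lemma~\ref{lem:finiteness} give a curve in $\M^J(\overline{X})$ through $\mathbf{x}$ with energy at most $\mc{A}(\alpha)$. By the choice of $(J,\mathbf{x})$, this forces $c_k(X)\le\mc{A}(\alpha)$.

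{\em Asymptotics.\/}
The Ball property implies that for real $\kappa\ge 0$,
\begin{equation}
\label{eqn:ballestimate}
a\left(\sqrt{2\kappa}-3/2\right)\le c_{\lfloor\kappa\rfloor}(B^4(a))\le a\sqrt{2\kappa}.
\end{equation}
An open coordinate cube of volume $a^2$ contains two disjoint copies of $B^4(a')$ for each $a'<a$, by Traynor's construction \cite{traynor}. Namely, the cube is symplectomorphic to the square of the rectangle $(0,a)\times(0,1)$. The disk of area $a'$ has an area-preserving embedding $(x,y)$ into this rectangle with $x(\zeta)<\pi|\zeta|^2+(a-a')/2$. The product of two such maps embeds $B^4(a')$ into the half $\{x_1+x_2<a\}$ of the cube, and the point reflection of the cube exchanges the two halves.

Suppose that an open set $U\subset\R^4$ contains finitely many disjoint open cubes, with volumes $a_i^2$ summing to $V$. Apply Monotonicity, Disjoint Union, and \eqref{eqn:ballestimate}, taking $\kappa=ka_i^2/(2V)$ for each of the two balls in the $i^{th}$ cube. This gives
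\begin{equation}
\label{eqn:cubes}
c_k(U)\ge 2\sqrt{kV}-3\sum_ia_i.
\end{equation}
If $U$ is bounded with smooth boundary, use the maximal dyadic cubes in $U$ with side at least $2^{-N}$. Those of side $2^{-n}$ lie within distance $4\cdot 2^{-n}$ of $\partial U$, so there are $O(2^{3n})$ of them, and each has $a_i=4^{-n}$. Thus $\sum_ia_i=O(2^N)$. The uncovered part of $U$ lies within distance $2\cdot 2^{-N}$ of $\partial U$, up to measure zero, so $V=\op{vol}(U)-O(2^{-N})$. Choosing $2^N$ comparable to $k^{1/4}$ in \eqref{eqn:cubes}, we obtain
\begin{equation}
\label{eqn:lower}
c_k(U)\ge 2\sqrt{k\op{vol}(U)}-O(k^{1/4}).
\end{equation}
Taking $U=\op{int}(X)$ gives the lower bound for $c_k(X)$.

For the upper bound, choose a ball $B$ with $X\subset\op{int}(B)$, and let $U=\op{int}(B)\setminus X$. Write $V=\op{vol}(X)$, $V'=\op{vol}(U)$, and $l=\lceil kV'/V\rceil$. Admissible submanifolds of $X$ and of $U$ are disjoint in $B$, so by Disjoint Union, Monotonicity, and \eqref{eqn:ballestimate},
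\[
c_k(X)+c_l(U)\le c_{k+l}(B)\le 2\sqrt{(k+l)(V+V')}=2(V+V')\sqrt{k/V}+O(1).
\]
By \eqref{eqn:lower}, $c_l(U)\ge 2V'\sqrt{k/V}-O(k^{1/4})$. Subtracting gives $c_k(X)\le 2\sqrt{kV}+O(k^{1/4})$.
\end{proof}

\begin{remark}
\label{rem:hausdorff}
In \cite{alt}, $C^0$-Continuity is phrased in terms of the Hausdorff metric on compact sets. The proof given there applies when the sets being compared are the boundaries, as above, and this reading is necessary. To see why, let $P$ be a union of finitely many radii of $B^4(1)$, which we can make as Hausdorff close to $B^4(1)$ as we like. Near a radius along the $x_1$ axis, a Hamiltonian of the form $\beta(x_1)y_1$, with $\beta=0$ near $0$, contracts the radius along itself. Cutting off such Hamiltonians to disjoint cones, we obtain a flow moving $P$ into the interior of $B^4(1/2)$. A sufficiently thin star-shaped neighborhood $X'$ of $P$ therefore has $c_k(X')\le c_k(B^4(1))/2$. So for $k\ge 1$, continuity fails for the Hausdorff distance between the solid domains.
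\end{remark}

\begin{remark}
The last assertion of Theorem~\ref{thm:properties} is the conjecture made in the final section of \cite{alt}. It also decides the example left open there, where $\widehat{c}_3(B^4(1))$ was only known to lie in $[3/2,2]$. The value is $2$.
\end{remark}


\end{document}
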